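\documentclass[a4paper,11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{lemma*}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\ints}{\mathbb{Z}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\rats}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\ceil}[1]{\lceil #1 \rceil}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\bigo}{\mathcal{O}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\Norm}[1]{\langle\!\langle #1 \rangle\!\rangle}
\newcommand{\CP}{\textup{CP}}
\newcommand{\RP}{\textup{RP}}
\newcommand{\gap}{\textsc{Gap}}
\newcommand{\ideal}{y^{\textup{id}}}

\title{Reference Point Methods and Approximate Pareto Sets:\\A Short Proof of Their Equivalence}
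\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A multicriteria minimization problem can be answered by a set of solutions that represents all trade-offs, or by one solution that lies near a reference point. B\"using, Goetzmann, Matuschke, and Stiller proved that the two tasks are equivalent with respect to constant factor approximations and approximation schemes. This holds even if the reference point is the ideal point, which may be hard to compute.

We give a short, self-contained proof of the full theorem. We show that a fixed grid of weights produces an approximate Pareto set wherever the reference point lies. One chain of inequalities then treats given and unknown reference points, and all the norms in question, at once. It needs neither the \gap\ problem nor an estimate of the ideal point, and for the infinity-norm its guarantee is tight.
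\end{abstract}

\section{Introduction}

A planner who has to trade the cost of a schedule against its length can be supported in two ways. She can be shown a short list of schedules that nearly matches every achievable trade-off, that is, an approximate Pareto set. Or she can weight the criteria and receive one schedule close to a \emph{reference point} of target values. If every target is the best value attainable in that criterion alone, the reference point is called \emph{ideal}, and the second approach is the \emph{compromise programming} of Yu~\cite{Yu}.

B\"using, Goetzmann, Matuschke, and Stiller~\cite[Theorem~3.1]{BGMS} showed that if one of these tasks can be approximated efficiently, then so can the others. Picking a good solution from a list is the easy direction. Most of the work lies in building the list from an algorithm for compromise programming, because such an algorithm measures distances from a point that we do not know. We show that there is no need to locate this point.

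\paragraph{Related work.}
An early form of the implication from compromise solutions to Pareto sets is due to B\"using, Goetzmann, and Matuschke~\cite{BGM}. The only proof of the full equivalence that we know is that of~\cite{BGMS}; our comparisons and statement numbers refer to the arXiv version. It rests on the theorem of Papadimitriou and Yannakakis~\cite{PY}, who approximate the Pareto set by solving an auxiliary problem, \gap, on a geometric grid in the objective space. In~\cite{BGMS}, \gap\ is first reduced to the reference point problem for the infinity-norm, with separate arguments for positive answers, negative answers, and zero coordinates (Lemma~3.8). The reduction computes its weights from the reference point. For compromise programming, the ideal point is therefore estimated, and the guarantee is transferred to the estimate (Corollary~3.9). An appendix extends both steps to two families of $p$-norms, with $p$ depending on the instance.

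Grids of weights are a familiar tool when distances are measured from the origin. Results of Gla\ss er et al.~\cite{GRSW} turn approximations for weighted sums and norms into approximate Pareto sets. Bazgan et al.~\cite{BRTV} do this directly for weighted sums, using reciprocals of grid points as weights. Helfrich et al.~\cite{HHRT} study the guarantees given by optimal solutions of general scalarizations. For the reference point $0$, our Lemma~\ref{lem:grid} is essentially the argument of these papers. Weighting each criterion by the reciprocal of its distance from the reference point is also classical (cf.~Bowman~\cite{Bowman}), and it is used in~\cite{BGMS}.

\paragraph{Our contribution.}
The new observation is that one grid of weights serves every feasible reference point. The reference point is needed to tell \emph{which} weight vector covers a given solution, but an algorithm that tries them all never has to tell. Hence the ideal point occurs only in the analysis. Lemma~\ref{lem:grid}, which makes this precise, replaces the theorem of Papadimitriou and Yannakakis and all four reductions to \gap\ described above. Its proof starts from the same rearrangement of the approximation guarantee as~\cite[Lemma~3.8]{BGMS}, but has no case distinction. For the easy direction we follow~\cite[Lemma~3.3 and Corollary~3.5]{BGMS} and merge the two into one estimate.

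Section~\ref{sec:prelim} fixes the setting, and Section~\ref{sec:main} contains the proof. The appendix spells out the routine numerical comparison of $p$-norms.

\section{Preliminaries}\label{sec:prelim}

We work in the setting of~\cite{BGMS}. Let $\calP$ be a discrete minimization problem with a fixed number $k$ of objectives, and write $[k]=\{1,\dots,k\}$. We identify solutions with their objective vectors. These form a non-empty set $\calY\subseteq\{0,1,\dots,M\}^k$, where the bound $M\geq1$ is computable in polynomial time from the instance. In particular, $\log M$ is polynomial in the input size. Vectors are compared component-wise.

\paragraph{Norms.}
A norm on $\reals^k$ is \emph{monotone} if $0\leq u\leq v$ implies $\norm{u}\leq\norm{v}$, and \emph{polynomially decidable} if the norms of two rational vectors can be compared in polynomial time. The infinity-norm has both properties. For $p\geq1$, the $\ell^p$-norm $\norm{v}_p$ and the \emph{cornered norm} $\Norm{v}_p:=\norm{v}_\infty+\frac1p\norm{v}_1$ are monotone. Both satisfy
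\begin{equation}\label{eq:norm}
\norm{v}_\infty\leq\norm{v}\leq\gamma\,\norm{v}_\infty\qquad\text{for all }v\in\reals^k
\end{equation}
with $\gamma=1+k/p$, since $k^{1/p}\leq1+k/p$ by Bernoulli's inequality. For weights $\lambda\in\rats^k_{\geq0}$ we put $\norm{v}^\lambda:=\norm{(\lambda_1v_1,\dots,\lambda_kv_k)}$. Weighting preserves monotonicity, homogeneity, and the triangle inequality.

\paragraph{Reference point methods.}
The \emph{ideal point} has the coordinates $\ideal_i:=\min_{y\in\calY}y_i$. A \emph{feasible reference point} is an integer vector $z$ with $0\leq z\leq\ideal$. Its objective function is
\[ r_{z,\lambda}(y):=\norm{z}^\lambda+\norm{y-z}^\lambda\;. \]
The problem $\RP(\calP,\norm{\cdot})$ asks to minimize $r_{z,\lambda}$ over $\calY$, where the instance, $\lambda$, and a feasible $z$ form the input. In $\CP(\calP,\norm{\cdot})$ we have $z=\ideal$, and only the instance and $\lambda$ are given.

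\paragraph{Approximation of the Pareto set.}
A set $S\subseteq\calY$ is an \emph{$\alpha$-approximate Pareto set} if every $y\in\calY$ has some $s\in S$ with $s\leq\alpha y$. As $\calY$ is finite, it makes no difference to require this only for Pareto optimal $y$. An $\alpha$-approximation algorithm for the Pareto set computes such a set in polynomial time. For each of our problems, an FPTAS achieves the factor $1+\eps$, for any $\eps>0$, in time polynomial in the input size and $1/\eps$.

\section{Equivalence of Approximation}\label{sec:main}

\begin{theorem}[B\"using, Goetzmann, Matuschke \& Stiller]\label{thm:main}
Let ``approximable'' mean ``has a constant factor approximation algorithm'' throughout, or let it mean ``has an FPTAS'' throughout. For every multicriteria discrete minimization problem $\calP$, the seven statements below are equivalent.
\begin{itemize}
\item[\textup{(P)}] The Pareto set of $\calP$ is approximable.
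\item[\textup{(R1)}] $\RP(\calP,\norm{\cdot})$ is approximable for all monotone, polynomially decidable norms.
\item[\textup{(R2)}] $\RP(\calP,\norm{\cdot}_\infty)$ is approximable.
\item[\textup{(R3)}] For each $p\geq1$, $\RP(\calP,\norm{\cdot}_p)$ or $\RP(\calP,\Norm{\cdot}_p)$ is approximable, and the algorithms share a time bound polynomial in the input size and $\log p$ (and $1/\eps$, for an FPTAS).
\item[\textup{(C1)}] Statement \textup{(R1)} holds with $\CP$ in place of $\RP$.
\item[\textup{(C2)}] Statement \textup{(R2)} holds with $\CP$ in place of $\RP$.
\item[\textup{(C3)}] Statement \textup{(R3)} holds with $\CP$ in place of $\RP$.
\end{itemize}
\end{theorem}

We prove one lemma for each direction and then choose the parameters. Both lemmas come from the identity
\begin{equation}\label{eq:split}
\alpha y-z=\alpha\,(y-z)+(\alpha-1)\,z\;,
\end{equation}
whose two summands are non-negative if $\alpha\geq1$, $y\in\calY$, and $z$ is feasible.

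\paragraph{From Pareto sets to reference point solutions.}
Given an approximate Pareto set, we return its member nearest to the reference point. For $\CP$, we use the ideal point of the set itself. The factor $\sigma$ below allows for inexact comparisons of norms.

\begin{lemma}\label{lem:select}
Fix a monotone norm, weights $\lambda$, and an $\alpha$-approximate Pareto set $S$. For $\RP$ let $w:=z$, and for $\CP$ let $w_i:=\min_{s\in S}s_i$ for $i\in[k]$. If $s\in S$ minimizes $\norm{s-w}^\lambda$ over $S$ up to a factor $\sigma\geq1$, then $s$ is a $\sigma\alpha$-approximation for $\RP$, respectively a $(\sigma\alpha+\alpha-1)$-approximation for $\CP$.
\end{lemma}

\begin{proof}
Let $y\in\calY$ and take $s'\in S$ with $s'\leq\alpha y$. For both problems $z\leq w\leq s'$, so $0\leq s'-w\leq\alpha y-z$. By monotonicity and~\eqref{eq:split},
\[ \norm{s-w}^\lambda\leq\sigma\norm{\alpha y-z}^\lambda\leq\sigma\alpha\norm{y-z}^\lambda+\sigma(\alpha-1)\norm{z}^\lambda\leq\sigma\alpha\,r_{z,\lambda}(y)-\norm{z}^\lambda\;. \]
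The triangle inequality gives $r_{z,\lambda}(s)\leq\sigma\alpha\,r_{z,\lambda}(y)+\norm{w-z}^\lambda$. For $\RP$ the last term vanishes. For $\CP$ we have $z=\ideal\leq w\leq\alpha\ideal$, so it is at most $(\alpha-1)\norm{z}^\lambda\leq(\alpha-1)\,r_{z,\lambda}(y)$.
\end{proof}

\paragraph{From reference point solutions to Pareto sets.}
For $\alpha,\gamma>1$, consider the grid of weights
\[ \Lambda:=\{1,\gamma^{-1},\dots,\gamma^{-L}\}^k\;,\qquad L:=\floor{\log_\gamma(\alpha M+1)}\;. \]
It does not depend on the reference point. The reduction calls the given algorithm once for each $\lambda\in\Lambda$ and outputs all the answers.

\begin{lemma}\label{lem:grid}
Let $\norm{\cdot}$ be a monotone norm satisfying~\eqref{eq:norm}, let $z$ be a feasible reference point, and let $\beta\geq1$ satisfy
\begin{equation}\label{eq:cond}
\gamma^2\left(\frac{\beta}{\alpha}+\frac{\beta-1}{\alpha-1}\right)\leq1\;.
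\end{equation}
If $S\subseteq\calY$ contains a $\beta$-approximate minimizer of $r_{z,\lambda}$ over $\calY$ for every $\lambda\in\Lambda$, then $S$ is an $\alpha$-approximate Pareto set.
\end{lemma}

\begin{proof}
Let $y\in\calY$, and define $t_i:=\floor{\alpha y_i}+1-z_i$ for $i\in[k]$. As $0\leq z_i\leq y_i\leq\floor{\alpha y_i}$, we have $1\leq t_i\leq\alpha M+1$. Hence some $\lambda\in\Lambda$ satisfies $1\leq\lambda_it_i<\gamma$ for all $i$, and then $\norm{t}^\lambda<\gamma^2$ by~\eqref{eq:norm}. Since $t\geq\alpha y-z$, identity~\eqref{eq:split} shows that
\[ 0\leq y-z\leq\frac{t}{\alpha}\qquad\text{and}\qquad0\leq z\leq\frac{t}{\alpha-1}\;. \]
Take $s\in S$ with $r_{z,\lambda}(s)\leq\beta\,r_{z,\lambda}(y)$. For every $i\in[k]$,
\begin{align*}
\lambda_i(s_i-z_i)\leq\norm{s-z}^\lambda
&\leq\beta\norm{y-z}^\lambda+(\beta-1)\norm{z}^\lambda\\
&\leq\left(\frac{\beta}{\alpha}+\frac{\beta-1}{\alpha-1}\right)\norm{t}^\lambda<1\leq\lambda_it_i\;.
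\end{align*}
Thus $s_i<\floor{\alpha y_i}+1$. As $s_i$ is an integer, $s_i\leq\alpha y_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (P), and compute an $\alpha$-approximate Pareto set $S$. For a polynomially decidable norm we can apply Lemma~\ref{lem:select} with $\sigma=1$. For $\norm{\cdot}_p$ and $\Norm{\cdot}_p$, numerical evaluation achieves $\sigma=(1+1/n)^2$ in time polynomial in $n$ and the size of the data, uniformly in $p$ (see the appendix). The resulting factor is at most $\sigma\alpha+\alpha-1$. This is constant for constant $\alpha$, and at most $1+8/n$ for $\alpha=1+1/n$. So (P) implies the other six statements.\footnote{In~\cite{BGMS}, an algorithm for $\RP$ is also expected to recognize reference points that are infeasible by more than its approximation factor. For this, reject $z$ unless $z\leq s$ for all $s\in S$. Every feasible $z$ passes the test, and every $z$ that passes satisfies $z\leq\alpha\ideal$.}

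Clearly (R1) implies (R2), and (C1) implies (C2). Now assume one of (R2), (R3), (C2), (C3). We apply Lemma~\ref{lem:grid}, with $z=0$ for $\RP$ and with $z=\ideal$ for $\CP$. The infinity-norm satisfies~\eqref{eq:norm} for every $\gamma>1$. Under (R3) or (C3) we ensure~\eqref{eq:norm} by using the algorithm for $p=k/(\gamma-1)$. It remains to satisfy~\eqref{eq:cond}.
\begin{itemize}
\item \emph{Constant factor.} Let $\gamma=2$, let $\beta$ be the factor of the given algorithm, rounded up to an integer, and let $\alpha=8\beta$. Both fractions in~\eqref{eq:cond} are at most $1/8$, so the condition holds.
\item \emph{FPTAS.} We may assume that $1/\eps$ is an integer. Put $\delta=\eps/10$, and let $\gamma=1+\delta$, $\beta=1+\delta\eps$, and $\alpha=1+\eps$. The left side of~\eqref{eq:cond} equals
\[ \frac{(1+\delta)^2(1+\delta+2\delta\eps)}{1+\eps}\leq\frac{e^{5\delta}}{1+\eps}=\frac{e^{\eps/2}}{1+\eps}\leq1\;. \]
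\end{itemize}
We make $(L+1)^k$ calls, where $L=\bigo(\log(2M))$ in the first case and $L=\bigo(\eps^{-1}\log(2M))$ in the second. The weights have polynomial encoding length. In the second case, moreover, $1/(\beta-1)=10/\eps^2$ and $p=10k/\eps$. Hence the total time is polynomial in the input size (and $1/\eps$), which proves (P).
\end{proof}

The proof gives somewhat more than the theorem states.

\begin{remark}[Weaker hypotheses]
In (R3) and (C3), a running time polynomial in $p$ rather than $\log p$ is enough. For constant factors, an algorithm for any single monotone norm is enough. Indeed, after scaling, the norm satisfies~\eqref{eq:norm} for some integer $\gamma\geq2$, and~\eqref{eq:cond} holds for $\alpha=2\beta\gamma^2$.
\end{remark}

\begin{remark}[Tightness]
For the infinity-norm, $\gamma$ may be arbitrarily close to $1$. A $\beta$-approximation for $\CP$ therefore yields an $\alpha$-approximate Pareto set whenever $\beta<\alpha^2/(2\alpha-1)$. The same threshold appears in~\cite{BGMS} for solving \gap\ by $\RP$, while for $\CP$ its square root is used there.

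The threshold cannot be raised for any reduction that merely collects answers of the algorithm on the given instance. For rational $\alpha>1$, let $\calY$ consist of $(1,1)$, $(\alpha,1)$, and $(0,\alpha)$; a common scaling makes these points integral. The ideal point is $(0,1)$, and the three objective values are $\lambda_1+\lambda_2$, $\alpha\lambda_1+\lambda_2$, and $\alpha\lambda_2$. Since
\[ \frac{\alpha}{2\alpha-1}\,(\alpha\lambda_1+\lambda_2)+\frac{\alpha-1}{2\alpha-1}\,\alpha\lambda_2=\frac{\alpha^2}{2\alpha-1}\,(\lambda_1+\lambda_2)\;, \]
an algorithm with factor $\alpha^2/(2\alpha-1)$ may always return the better of the last two points. Neither covers $(1,1)$ with a factor below $\alpha$.
\end{remark}

\section{Conclusion}

Each direction of the equivalence is realized by the most direct procedure available. From an approximate Pareto set one takes a nearest member, and from a reference point algorithm one collects the answers on a geometric grid of weights. Because the grid does not depend on the reference point, the second reduction is the same for compromise programming as for a reference point given in the input.

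\section*{Appendix}

Comparing $\ell^p$-norms through their exact $p$-th powers does not take time polynomial in $\log p$. The approximate comparison used in the proof of Theorem~\ref{thm:main} is obtained by rounding $1/p$.

\begin{lemma*}
Let $p\geq1$, and let $n$ be a positive integer. In a list of vectors from $\rats^k_{\geq0}$, one that minimizes $\norm{\cdot}_p$ (or $\Norm{\cdot}_p$) up to the factor $(1+1/n)^2$ can be found in time polynomial in $n$ and the encoding length of the list. The algorithm depends on $p$ only through the integer $\ceil{kn/p}$.
\end{lemma*}

\begin{proof}
Let $N=kn$, $j=\ceil{N/p}$, and $q=N/j$. Then $1\leq j\leq N$ and $0\leq1/q-1/p\leq1/N$. Passing from $p$ to $q$ multiplies either norm of any non-zero vector by a factor between $1$ and $1+k/N=1+1/n$. For the cornered norm this is immediate. For the $\ell^p$-norm it follows from $\norm{v}_p\leq\norm{v}_q\leq k^{1/q-1/p}\norm{v}_p$ and $k^{1/N}\leq1+k/N$.

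The value $\Norm{v}_q$ can be computed exactly. In $\norm{v}_q^q=\sum_i(v_i^N)^{1/j}$, each term is the $j$-th root of a rational number of polynomial encoding length, so bisection estimates it from above within the factor $1+1/n$ in polynomial time. As $q\geq1$, a vector with the least estimated sum minimizes $\norm{\cdot}_q$ up to the factor $1+1/n$.
\end{proof}

\end{document}
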